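\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{examples}[thm]{Examples}
\def\bA{\mathbb A}\def\FF{\mathbb F}\def\GG{\mathbb G}
\def\PP{\mathbb P}\def\QQ{\mathbb Q}\def\ZZ{\mathbb Z}
\def\cA{\mathcal A}\def\cF{\mathcal F}\def\cJ{\mathcal J}\def\cO{\mathcal O}
\def\ocM{\overline{\mathcal M}}\def\M{\overline{\mathrm M}}
\def\Ga{\Gamma}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title{Cell decompositions of moduli of pointed rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the moduli space $\ocM_{0,n}$ of stable pointed rational curves is a disjoint union of locally closed affine spaces over $\ZZ$. In particular, it is a torified scheme and a scheme over $\FF_1$ in the sense of Connes and Consani. We also decompose Hassett spaces with a point of weight one and Fulton--MacPherson spaces of varieties with a cell decomposition.
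\end{abstract}

\maketitle

\section{Introduction}

Our main result is the following.

\begin{thm}\label{main}
For every $n\ge3$, the moduli space $\ocM_{0,n}$ has a cell decomposition over $\ZZ$ in which every cell is a union of strata of the boundary stratification.
\end{thm}

A \emph{cell decomposition} of a scheme over a ring $k$ is a partition into finitely many locally closed subschemes, each isomorphic to an affine space over $k$. We call it an \emph{affine paving} if the cells can be ordered so that the union of every initial segment is closed.

\medskip\noindent
{\bf Motivation and earlier work.}
By Keel \cite{Ke}, the cohomology of $\ocM_{0,n}$ is algebraic and torsion free, and its number of points over $\FF_q$ is a polynomial in $q$ with non-negative coefficients. It is natural to look for cells that account for this. The usual methods do not supply them. There is no torus action for $n\ge5$. The space is an iterated blow-up of $\PP^{n-3}$ \cite{Ka}, but the centers are not unions of Schubert cells. The boundary strata are complements of hyperplane arrangements. They can serve as cells in a weaker sense, as in Hennig's computation of cellular (co)homology \cite{He}, but those of positive dimension have no $\FF_2$-points. Hence they cannot be cut into affine spaces or split tori over $\ZZ$.

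\medskip\noindent
{\bf Geometry over $\FF_1$.}
Manin \cite[\S4]{Ma} asked whether the spaces $\ocM_{0,n}$ descend to the field with one element. Two standard ways to make this precise are as follows. A \emph{torification} of a scheme $X$ is a partition into locally closed split tori \cite{LL}. A structure of \emph{$\FF_1$-scheme} on $X$ is a monoid scheme $Y$ with a morphism $Y_\ZZ\to X$ that is bijective on points over every field \cite{CC}.

Manin and Marcolli \cite{MM} checked that the class of $\ocM_{0,n}$ in the Grothendieck ring has the positivity that a torification would force. They answered Manin's question with a weaker notion, constructible torifications, in which differences of torified sets are allowed. To our knowledge, the existence of an actual torification has remained open. Since an affine space is toric, Theorem~\ref{main} settles it.

\begin{cor}
For every $n\ge 3$, the scheme $\ocM_{0,n}$ has a torification and a structure of $\FF_1$-scheme.
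\end{cor}

One cannot require in addition that the boundary divisors be unions of tori, since $\mathcal M_{0,4}(\FF_2)=\emptyset$.

\medskip\noindent
{\bf The cells.}
Mark the points of $\ocM_{0,n+1}$ by $1,\ldots,n,\infty$. Boundary divisors $D_S$ correspond to proper subsets $S\subset\{1,\ldots,n\}$ with $|S|\ge2$. Let $U_n\subset\ocM_{0,n+1}$ be obtained by removing all boundary divisors except those with
$$S=\{i\}\cup\{j,j+1,\ldots,n\},\qquad i<j.$$
Strata correspond to rooted trees $\Ga$ with leaves $1,\ldots,n$ in which every internal vertex $v$ has $n_v\ge2$ children. Label each leaf by its number. Working towards the root, label each internal vertex by the \emph{second smallest} label of its children. We say that $\Ga$ is \emph{normal} if, at every internal vertex, the child with the largest label is a leaf.

The labels order the children of each internal vertex. So they identify the closed stratum of $\Ga$ with $\prod_v\ocM_{0,n_v+1}$. Let $C_\Ga=\prod_v U_{n_v}$ be the corresponding open subset of this closed stratum.

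\begin{thm}\label{explicit}
The subschemes $C_\Ga$, for $\Ga$ normal, form a cell decomposition of $\ocM_{0,n+1}$ over $\ZZ$. If $\Ga$ has $k+1$ internal vertices, then $C_\Ga$ has codimension $k$.
\end{thm}

Counting points over finite fields, we see that $b_{2k}(\ocM_{0,n+1})$ is the number of normal trees with $n$ leaves and $k+1$ internal vertices.

\begin{examples}
For $n=3$, the cells are $U_3=\PP^1\setminus D_{12}$ and the point $D_{12}$.

For $n=4$, the open cell is $\bA^2$, with coordinates $s,t$ given by
$$(x_1,x_2,x_3,x_4)=(0,\ 1,\ s,\ s+s(s-1)t).$$
The other cells are the point $D_{12}\cap D_{123}$ and the five lines
$$D_{12}\setminus D_{123},\quad D_{13}\setminus D_{123},\quad D_{23}\setminus D_{123},\quad D_{123}\setminus D_{12},\quad D_{124}\setminus D_{12}.$$

For $n=5$, the numbers of normal trees with $1,2,3,4$ internal vertices are $1,16,16,1$.
\end{examples}

\medskip\noindent
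{\bf Weighted curves and configuration spaces.}
We prove Theorem~\ref{explicit} for Hassett's spaces of weighted stable curves \cite{Ha}, in the following generality.

\begin{thm}\label{hassett}
Every Hassett space of genus $0$ with a marked point of weight $1$ has a cell decomposition over $\ZZ$.
\end{thm}

Combining Theorem~\ref{main} with torus actions, we also treat the Fulton--MacPherson spaces $X[n]$ \cite{FM} and the spaces $T_{d,n}$ of Chen, Gibney and Krashen \cite{CGK}.

\begin{thm}\label{FMthm}
Over an algebraically closed field, $T_{d,n}$ has a cell decomposition. If a smooth variety $X$ has a cell decomposition, then so does $X[n]$ for every $n$.
\end{thm}

\medskip\noindent
{\bf Affine pavings.}
We do not prove that $\ocM_{0,n}$ has an affine paving, and we leave this stronger question open. Our decomposition is not a paving once there are seven marked points, and changing the smaller cells cannot make it one.

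\begin{prop}\label{nopaving}
For $n\ge6$, no affine paving of $\ocM_{0,n+1}$ over a field has $U_n$ as its open cell.
\end{prop}

\medskip\noindent
{\bf Strategy of the proof.}
Section~\ref{strata} recalls the stratification of Hassett spaces. In Section~\ref{open} we show that $U_n$ and its weighted analogues are affine spaces. Their coordinate rings are affine modifications in the sense of \cite{KZ}. In Section~\ref{trees} we show that every stratum lies in exactly one $C_\Ga$.

The combinatorial argument cuts a tree into paths by following a preferred child at each vertex, as in the heavy path decomposition of Sleator and Tarjan \cite{ST}. Normal forms for trees with ordered children are familiar from the Gr\"obner bases of Dotsenko and Khoroshkin \cite{DK}, where a vertex inherits its smallest label. Using the second smallest label is what makes our cells disjoint.

Theorem~\ref{FMthm} is proved in Section~\ref{FMsec} and Proposition~\ref{nopaving} in Section~\ref{pavings}.

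\section{Hassett spaces and their strata}\label{strata}

Here we fix notation and state the standard facts that we need. In Sections~\ref{strata}--\ref{trees} all schemes are over $\ZZ$.

\begin{notn}
A \emph{weighted set} is a finite set $I$ with rational weights $0<a_i\le1$ of total sum greater than $1$. A subset is \emph{heavy} if its total weight is greater than $1$, and \emph{light} otherwise. Let $\M_I$ be the Hassett space of genus $0$ with markings $I\sqcup\{\infty\}$, where $\infty$ has weight $1$. It is smooth and projective over $\ZZ$, of relative dimension $|I|-2$ \cite[Theorem 2.1]{Ha}. If all $a_i=1$, then $\M_I=\ocM_{0,I\sqcup\{\infty\}}$.
\end{notn}

\begin{defn}
A \emph{tree} on $I$ is a collection $T$ of subsets of $I$, each with at least two elements, such that $I\in T$, any two members are nested or disjoint, and no light member contains another member.

The heavy members of $T$ are its \emph{vertices}, the light members are its \emph{clusters}, and the singletons are its \emph{leaves}. The \emph{children} of a vertex $v$ are the maximal vertices, clusters or leaves properly contained in $v$. They form a partition $\ch_T(v)$ of $v$. We write $T|_v$ for the tree on $v$ formed by the members contained in $v$.
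\end{defn}

A geometric point of $\M_I$ determines a tree. Each irreducible component of the curve gives a vertex, which consists of the markings that lie on this component or are separated from $\infty$ by it. The clusters are the maximal sets of at least two coinciding markings. Let $\mathrm M_T\subset \M_I$ be the stratum of curves with tree $T$. A point of $\mathrm M_T$ amounts to a configuration of distinct points of $\bA^1$ indexed by $\ch_T(v)$, up to affine transformations, for every vertex $v$.

\medskip\noindent
{\bf Reduction.}
There is a proper birational morphism
$$\rho:\ocM_{0,I\sqcup\{\infty\}}\to\M_I,$$
see \cite[Theorem 4.1]{Ha}. It contracts the components that correspond to light sets and keeps the configurations on the other components. If $x$ has tree $\tilde T$, then the tree of $\rho(x)$ consists of the heavy members and the maximal light members of $\tilde T$.

\medskip\noindent
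{\bf Gluing.}
Let $\Ga$ be a tree. We make $\ch_\Ga(v)$ a weighted set by giving a child $c$ the weight $\min(1,\sum_{i\in c}a_i)$. A set of at least two children is then heavy if and only if its union is heavy. Gluing curves, and replacing each cluster by coinciding markings, gives a closed immersion
\begin{equation}\label{glue}
\M_\Ga:=\prod_{v}\M_{\ch_\Ga(v)}\hookrightarrow\M_I,
\end{equation}
where $v$ runs over the vertices of $\Ga$. It identifies each product of strata $\prod_v \mathrm M_{T_v}$ with a stratum $\mathrm M_T$. The members of $T$ are the unions $\bigcup_{c\in S}c$ for $S\in T_v$, together with the clusters of $\Ga$ that are not contained in a light union of this form. We keep the notation $T_v$ whenever $\mathrm M_T\subset\M_\Ga$.

\section{The open cell}\label{open}

In this section we construct an open affine space in $\M_I$. It depends on a total order on $I$, which we now fix.

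\begin{defn}
Let $S\subseteq I$ with $|S|\ge2$, and let $\sigma(S)$ be the second smallest element of $S$. The \emph{hull} of $S$ is
$$\widehat S=S\cup\{l\in I: l\ge\sigma(S)\}.$$
We call $S$ \emph{terminal} if $S=\widehat S$, and \emph{forbidden} if $S\ne\widehat S$ and $\widehat S$ is heavy. Let $U_I\subseteq\M_I$ be the union of the strata whose trees have no forbidden members.
\end{defn}

Thus $\mathrm M_T\subset U_I$ if and only if all vertices of $T$ are terminal and all clusters have light hulls. If all weights equal $1$, this is the set $U_n$ of the introduction.

\begin{lemma}\label{hull}
Let $S\subseteq S'\subseteq I$ with $|S|\ge2$. Then $\widehat S\subseteq\widehat{S'}$. If $S'$ is terminal, then $\max I\in S'$, and the hull of $S$ in $S'$ equals its hull in $I$.
\end{lemma}

\begin{proof}
This follows from $\sigma(S')\le\sigma(S)$.
\end{proof}

\begin{prop}\label{cell}
The subset $U_I$ is open in $\M_I$ and isomorphic to $\bA^{|I|-2}_\ZZ$.
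\end{prop}

\begin{notn}
Identify $I$ with $\{1,\ldots,m\}$. On the open stratum, let $x_i$ be the coordinate of the $i$-th point, normalized by $x_1=0$, $x_2=1$, $x_\infty=\infty$. Let $H$ be the set of pairs $i<j$ such that $\{i\}\cup\{j,\ldots,m\}$ is heavy. For $(i,j)\in H$ and $l\ge j$, put
$$d_{ij}=x_j-x_i,\qquad u_{ijl}=\frac{x_l-x_j}{x_j-x_i}.$$
For $2\le k\le m$, let $R_k\subset\QQ(x_3,\ldots,x_k)$ be the ring generated by the $u_{ijl}$ with $l\le k$. Since $(1,2)\in H$, it contains $x_3,\ldots,x_k$.
\end{notn}

\begin{lemma}\label{poly}
$R_k$ is a polynomial ring over $\ZZ$ in $k-2$ variables.
\end{lemma}

\begin{proof}
We have $R_2=\ZZ$. Assume the statement for some $k<m$. By the definition of $R_k$, if $(i,j)\in H$ and $j\le k$, then
\begin{equation}\label{divides}
d_{ij}\ \text{ divides }\ x_r-x_s\ \text{ in } R_k\ \text{ for all }\ r,s\in\{i\}\cup\{j,\ldots,k\}.
\end{equation}

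We claim that the ideal $(d_{ij},d_{i'j'})\subseteq R_k$ is principal whenever $(i,j),(i',j')\in H$ and $j\le j'\le k$. If $i'=i$ or $i'\ge j$, it is generated by $d_{ij}$ by \eqref{divides}. Otherwise write $\{i,i'\}=\{p,q\}$ with $p<q<j$. The set $\{p\}\cup\{q,\ldots,m\}$ contains $\{i\}\cup\{j,\ldots,m\}$, so $(p,q)\in H$. By \eqref{divides}, $d_{pq}$ divides both $d_{ij}$ and $d_{i'j'}$. Again by \eqref{divides},
$$\pm d_{pq}=(x_{j'}-x_i)-d_{i'j'}\in(d_{ij},d_{i'j'}).$$
This proves the claim.

If two elements of a local domain generate a principal ideal, then one of them divides the other. So in every localization of $R_k$ at a prime, the elements $d_{ij}$ with $(i,j)\in H$, $j\le k$, are totally ordered by divisibility. Hence the fractional ideal $\mathfrak a$ generated by their inverses is locally principal. As $R_k$ is factorial, $\mathfrak a=gR_k$ for some $g\neq0$.

Put $y=x_{k+1}-x_k$. For $(i,j)\in H$ with $j\le k$, we have
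$$u_{i,j,k+1}=u_{ijk}+y/d_{ij}.$$
Therefore $R_{k+1}=R_k[\mathfrak a y]=R_k[gy]$, and $gy$ is transcendental over $R_k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cell}]
By Lemma~\ref{hull}, a light set that contains a forbidden set is itself forbidden. It follows that $V=\rho^{-1}(U_I)$ is the complement in $\ocM_{0,m+1}$ of the divisors $D_S$ with $S$ forbidden. Since $\rho$ is proper and surjective, $U_I$ is open.

For $l>j$, the function $u_{ijl}$ extends to the morphism $\ocM_{0,m+1}\to\ocM_{0,4}\cong\PP^1$ that remembers the markings $i,j,l,\infty$. It takes the value $\infty$ exactly on the union of the $D_S$ with $i,j\in S$ and $l\notin S$. Every such $S$ is forbidden, since its hull contains the heavy set $\{i\}\cup\{j,\ldots,m\}$, and hence $l$. Conversely, every forbidden $S$ arises in this way: take $i=\min S$, $j=\sigma(S)$ and $l\in\widehat S\setminus S$.

So $V$ is exactly the locus where all $u_{ijl}$ are finite. As $\ocM_{0,m+1}$ is proper, these functions define a proper birational morphism $V\to\Spec R_m$. Since $U_I$ is normal, $\rho_*\cO_V=\cO_{U_I}$, and this morphism factors through
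$$\varphi:U_I\to\Spec R_m.$$
The morphism $\varphi$ is birational, and it is proper because $V\to U_I$ is surjective.

We show that $\varphi$ is injective on the geometric points of each stratum $\mathrm M_T\subset U_I$. A vertex of $T$ has the form $v=\{i\}\cup\{j,\ldots,m\}$ with $(i,j)\in H$. The elements $i$ and $j$ lie in different children of $v$, because a child containing both would have hull $v$ and would be forbidden. Place these two children at $-1$ and $0$. Then the child containing $l>j$ is at the point $u_{ijl}$. Thus $\varphi$ determines the configuration at every vertex.

There are finitely many strata, so $\varphi$ is quasi-finite, and therefore finite. By Lemma~\ref{poly}, its target is $\bA^{m-2}_\ZZ$, which is normal. A finite birational morphism of integral schemes with normal target is an isomorphism.
\end{proof}

\section{Normal trees and the proof of Theorem~\ref{hassett}}\label{trees}

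We now cover $\M_I$ by products of open cells. We may assume that $I$ is a set of integers.

\begin{defn}
Let $\Ga$ be a tree on $I$. The \emph{label} of a leaf or cluster is its largest element. The label of a vertex is the second smallest label of its children. Each label belongs to the set that it labels, so the labels totally order $\ch_\Ga(v)$. We call $\Ga$ \emph{normal} if, at every vertex:
\begin{itemize}
\item[(N1)] the largest child is a leaf;
\item[(N2)] if a child $c$ is a cluster, then the union of the children $\ge c$ is heavy.
\end{itemize}
Using these orders and \eqref{glue}, we set
$$C_\Ga=\prod_v U_{\ch_\Ga(v)}\subseteq\M_\Ga.$$
We say that a tree $T$ \emph{expands} $\Ga$ if $\mathrm M_T\subset C_\Ga$. Equivalently, $\mathrm M_T\subset\M_\Ga$ and none of the trees $T_v$ has a forbidden member.
\end{defn}

By Proposition~\ref{cell}, $C_\Ga$ is a locally closed affine space of dimension $\sum_v(|\ch_\Ga(v)|-2)$. It is a union of strata. When all weights equal $1$ there are no clusters, and we recover the definitions of the introduction. Theorems~\ref{main}, \ref{explicit} and \ref{hassett} therefore follow from the next statement.

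\begin{prop}\label{unique}
Every tree on $I$ expands exactly one normal tree.
\end{prop}

\begin{proof}
We argue by induction on $|I|$. Fix a tree $T$, and call the elements of $\ch_T(I)$ its \emph{branches}. If a branch $A$ is a vertex, then $T|_A$ expands a unique normal tree $\Ga_A$ by induction, and we give $A$ its label in $\Ga_A$. Label every other branch by its largest element. Let $A^*$ be the branch with the largest label.

Choose a partition into \emph{blocks} of each branch that is a cluster. The corresponding \emph{candidate} is the tree that consists of:
\begin{itemize}
\item the set $I$;
\item the members of the trees $\Ga_A$, with $A^*$ omitted if it is a vertex;
\item the blocks with at least two elements.
\end{itemize}
If all weights equal $1$, there is only one candidate and Step~3 below is not needed.

\smallskip\noindent
{\bf Step 1: a normal tree $\Ga$ expanded by $T$ is a candidate.}
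Let $J=\ch_\Ga(I)$. The vertices of $T_I$ are terminal, so they all contain $\max J$ and form a chain. Hence at most one child of $J$ in $T_I$ is a vertex of $T_I$. Call it $J'$ if it exists.

Apart from the union of $J'$, every branch $A$ that is a vertex of $T$ belongs to $J$. For such a branch, $\Ga|_A$ is normal and $T|_A$ expands it, so $\Ga|_A=\Ga_A$. Every branch that is a cluster is partitioned by elements of $J$.

Suppose that $J'$ does not exist. By (N1), $\max J$ is a leaf. It lies in a branch that is a leaf or a cluster, and this branch has the largest label. So $A^*$ is not a vertex, and $\Ga$ is a candidate.

Suppose that $J'$ exists. Let $A$ be its union, and put
$$\Ga'=\{A\}\cup\{S\in\Ga:S\subset A\}.$$
This is a tree on $A$ with $\ch_{\Ga'}(A)=J'$. We check that it is normal at $A$. Condition (N1) holds because $\max J'=\max J$. Let $c\in J'$ be a cluster. If $c=\min J'$, the union in (N2) is $A$, which is heavy. Otherwise the elements $\ge c$ are the same in $J'$ and in $J$, so (N2) is inherited from $\Ga$.

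By Lemma~\ref{hull}, $T|_A$ expands $\Ga'$. Hence $\Ga'=\Ga_A$, and the label of the branch $A$ is the label of $\sigma(J')$. Since $J'$ is terminal, this exceeds the labels of all elements of $J\setminus J'$, and therefore the labels of all other branches. So $A=A^*$, and $\Ga$ is a candidate.

\smallskip\noindent
{\bf Step 2: conditions on the blocks.}
Let $\Ga$ be a candidate and $J=\ch_\Ga(I)$. We claim that $\Ga$ is normal and expanded by $T$ if and only if:
\begin{itemize}
\item[(a)] for every cluster branch with at least two blocks, the set of its blocks has light hull in $J$;
\item[(b)] for every block $b$ with $|b|\ge2$, the union of the elements of $J$ that are $\ge b$ is heavy.
\end{itemize}
These conditions are necessary: (a) says that certain clusters of $T_I$ are not forbidden, and (b) is a case of (N2).

Assume that they hold. By construction $\mathrm M_T\subset\M_\Ga$. At vertices other than $I$, all requirements are inherited from the trees $\Ga_A$.

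If $A^*$ is not a vertex, then $T_I$ consists of $J$ and the sets in (a), and all clusters of $\Ga$ in $J$ are blocks. The largest element of $J$ is a leaf or a block. By (b) it is a leaf, because a block is light. This proves the claim in this case.

If $A^*$ is a vertex, let $J'\subset J$ be its set of children in $\Ga_{A^*}$. The label of $\sigma(J')$ is the label of $A^*$, which exceeds the labels of all elements of $J\setminus J'$. So $J'$ is terminal. In particular $\max J=\max J'$ is a leaf. Condition (N2) holds for the clusters in $J'$, since the relevant union can only grow when $J'$ is replaced by $J$. Finally, $T_I$ consists of $J$, the sets in (a), and the members of the tree induced on $J'$ by $T|_{A^*}$. The latter are not forbidden in $J'$, and so are not forbidden in $J$ by Lemma~\ref{hull}. The claim follows.

\smallskip\noindent
{\bf Step 3: exactly one choice of blocks satisfies (a) and (b).}
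Suppose that (a) and (b) hold, and let $c$ be a cluster branch. If $b$ is a block of $c$ other than the smallest, then all elements of $J$ that are $\ge b$ belong to the hull in (a). By (b), $b$ is a singleton. So the blocks of $c$ are a non-empty initial segment of $c$ and the remaining singletons. Call the elements of $c$ outside this initial segment \emph{detached}.

For an integer $x$, let $W_x$ be the union of the elements of $J$ with label greater than $x$. It depends only on which integers greater than $x$ are detached. For $x\in c\setminus\{\min c\}$, put
$$E_x=\{y\in c:y\le x\}\cup W_x.$$
For partitions of the above shape, we claim that (a) and (b) are equivalent to the following rule:
\begin{quote}
$x\in c\setminus\{\min c\}$ is detached if and only if all larger elements of $c$ are detached and $E_x$ is light.
\end{quote}

Assume (a) and (b). If $x$ is detached, then $E_x$ is contained in the union of the hull in (a), so it is light. If $x$ is not detached but all larger elements of $c$ are, then $\{y\in c:y\le x\}$ is a block with at least two elements, and $E_x$ is heavy by (b).

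Conversely, assume the rule. If $x$ is the smallest detached element of $c$, then $E_x$ equals the union of the hull in (a), which gives (a). If $x\ne\min c$ is the largest element of $c$ that is not detached, then $E_x$ is the union in (b), which gives (b).

Applied to the elements $x$ in decreasing order, the rule determines exactly one choice of blocks.
\end{proof}

\section{Fulton--MacPherson spaces}\label{FMsec}

This section deduces Theorem~\ref{FMthm} from Theorem~\ref{main}. We work over an algebraically closed field, and preimages carry the reduced structure.

\begin{notn}
Let $X$ be a smooth variety of dimension $d$. The space $X[m]$ is the closure of the configuration space in the product of the blow-ups of $X^m$ along the diagonals $\Delta_S$, $|S|\ge2$. Equivalently, it is the blow-up of $X^m$ along the product $\cJ$ of the ideals of these diagonals. It is smooth \cite{FM}.

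For a vector space $V$ of dimension $d$ and $m\ge2$, let $T_{V,m}\cong T_{d,m}$ be the fiber of $V[m]\to V^m$ over the origin. We recall three facts from \cite{FM,CGK}. In all of them, trees are taken with all weights equal to $1$.
\begin{enumerate}
\item A point of $T_{V,m}$ is a tree together with, for each vertex $v$, a configuration of distinct points of $V$ indexed by the children of $v$, up to translation and homothety.
\item The closure of the stratum of a tree $\Ga$ is $\prod_vT_{V,\ch_\Ga(v)}$.
\item A line $L\subseteq V$ gives a closed subvariety $T_{L,m}\subseteq T_{V,m}$ isomorphic to $\ocM_{0,m+1}$.
\end{enumerate}
\end{notn}

We also use the theorem of Bia\l ynicki-Birula \cite{BB}. Let $\GG_m$ act on a smooth projective variety $Y$, and let $F$ be a component of the fixed locus. Then
$$Y_F=\{y:\lim_{t\to0}ty\in F\}$$
is locally closed. Zariski locally on $F$, the limit map $Y_F\to F$ is equivariantly isomorphic to the projection from a product with a representation that has positive weights.

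\begin{lemma}\label{BBlem}
If $C\subseteq F$ is a locally closed affine space, then so is its preimage in $Y_F$.
\end{lemma}

\begin{proof}
The preimage is $\Spec B$ for a non-negatively graded algebra $B$ that is locally a polynomial algebra over $B_0=\cO(C)$. The graded pieces of $B_+/B_+^2$ are projective over $B_0$, hence free by the Quillen--Suslin theorem \cite{Qu,Su}. Lift a homogeneous basis to homogeneous elements of $B$. They generate $B$ by induction on the degree, and they are algebraically independent over $B_0$ by a dimension count.
\end{proof}

\begin{lemma}\label{local}
Let $W\subseteq V$ be a linear subspace. The preimage of $W^m$ in $V[m]$ has a cell decomposition.
\end{lemma}

\begin{proof}
We may assume $m\ge2$. Write $V=L_1\oplus\ldots\oplus L_d$ as a sum of lines so that $W$ is the sum of some of them. Let $\GG_m$ act on these lines with distinct non-zero weights that are positive exactly on $W$. The action extends to $\PP^d\supset V$ and to $Y=\PP^d[m]$.

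The points of $\PP^d$ that tend to the origin are those of $W$. So the preimage of $W^m$ is the disjoint union of the $Y_F$ over the fixed components $F\subseteq T_{V,m}$. By Lemma~\ref{BBlem}, it suffices to decompose these components.

A configuration is fixed up to translation and homothety if and only if it lies on an affine line parallel to some $L_j$. Thus a fixed point of $T_{V,m}$ assigns a color $j(v)\in\{1,\ldots,d\}$ to each vertex of its tree. Contracting all edges between vertices of the same color gives a colored tree $\Ga$ in which adjacent vertices have different colors. The fixed points with a given $\Ga$ form the closed irreducible subvariety
$$\prod_vT_{L_{j(v)},\ch_\Ga(v)}\cong\prod_v\ocM_{0,|\ch_\Ga(v)|+1}.$$
These subvarieties partition the fixed locus of $T_{V,m}$, so they are its components. They have cell decompositions by Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{FMthm}]
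For $T_{d,n}$, take $W=0$ in Lemma~\ref{local}.

Let $X=\bigsqcup C_\alpha$ be a cell decomposition. Then $X^n$ is partitioned into the products $Z=\prod_\alpha C_\alpha^{I_\alpha}$, where $\{1,\ldots,n\}=\bigsqcup I_\alpha$. It suffices to decompose the preimage of each $Z$.

This preimage is the reduction of $\Proj\bigoplus_r\cJ^r\otimes\cO_Z$. So it depends only on the formal completion of $X^n$ along $Z$ and on the ideal induced there by $\cJ$. A diagonal $\Delta_S$ meets $Z$ only if $S$ is contained in a single $I_\alpha$.

The conormal bundle of $C_\alpha$ is trivial by Quillen--Suslin. Since $C_\alpha$ is affine, its coordinates and a basis of its conormal bundle lift to functions on the formal completion of $X$ along $C_\alpha$. These functions identify the completion with that of $V=\bA^d$ along a linear subspace $W_\alpha$. The products of these identifications respect the diagonals.

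Hence the preimage of $Z$ is isomorphic to the product over $\alpha$ of the preimages of $W_\alpha^{I_\alpha}$ in $V[I_\alpha]$. We conclude by Lemma~\ref{local}.
\end{proof}

\section{The open cell does not extend to a paving}\label{pavings}

It remains to prove Proposition~\ref{nopaving}. We work over a field. The obstruction is that an affine space has no non-constant units.

\begin{notn}
Let $i,j$ stand for distinct elements of $\{1,2,3\}$. Consider the family of subsets of $\{1,\ldots,6\}$
$$\cA=\{45,\ 46,\ 56,\ 456,\ i6,\ i56,\ i456,\ ij456\}.$$
It contains all proper terminal subsets. Let $\cF$ consist of the other $40$ proper subsets with at least two elements.
\end{notn}

\begin{lemma}\label{units}
For every $S\in\cF$, there is a non-constant unit on
$$D_S\setminus\bigcup_{S'\in\cF,\ S'\ne S}D_{S'}\ \subset\ \ocM_{0,7}.$$
\end{lemma}

\begin{proof}
The units on $\mathcal M_{0,m+1}$ modulo constants form a free abelian group of rank $\binom m2-1$. So if an open subset of $\ocM_{0,m+1}$ is obtained by removing all but fewer than $\binom m2-1$ boundary divisors, then it has a non-constant unit. Indeed, one can choose a unit of order zero along each remaining divisor.

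The divisor $D_S$ is a product of two moduli spaces. The \emph{inner} factor has $m=|S|$, and its boundary divisors correspond to the sets $S'\subsetneq S$. The \emph{outer} factor has $m=7-|S|$, and its boundary divisors correspond to the sets $S'$ that properly contain $S$ or are disjoint from it. It suffices to find a factor for which fewer than $\binom m2-1$ of these sets lie in $\cA$.

If $6\notin S$ and $|S|\ge3$, the inner factor works, since only $45$ can occur. The other members of $\cF$ are listed below.
$$
\begin{array}{c|cccc}
S\ \text{(inner factor)}&1236&ij46&12346&12356\\ \hline
\text{sets in }\cA&3&3&4&7\\
\binom m2-1&5&5&9&9
\end{array}
$$
$$
\begin{array}{c|cccccc}
S\ \text{(outer factor)}&ij&i4&i5&ij6&i46&ij56\\ \hline
\text{sets in }\cA&8&8&7&2&3&1\\
\binom m2-1&9&9&9&5&5&2
\end{array}
$$
The required inequality holds in every column.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{nopaving}]
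Let $\cF_n$ be the family of subsets $S\subset\{1,\ldots,n\}$ such that $S\cap\{1,\ldots,6\}\in\cF$. None of them is terminal, so the divisors $D_S$ with $S\in\cF_n$ are disjoint from $U_n$. The forgetful morphism to $\ocM_{0,7}$ maps $D_S$ onto $D_{S\cap\{1,\ldots,6\}}$. Pulling back the unit of Lemma~\ref{units}, we obtain a non-constant unit on
$$D_S^\circ=D_S\setminus\bigcup_{S'\in\cF_n,\ S'\ne S}D_{S'}.$$

Suppose that $\emptyset=Z_0\subset\ldots\subset Z_r=\ocM_{0,n+1}$ are closed subsets whose successive differences are affine spaces, with $Z_r\setminus Z_{r-1}=U_n$. Let $t<r$ be minimal such that $Z_t$ contains all $D_S$ with $S\in\cF_n$. Choose $S\in\cF_n$ with $D_S\not\subset Z_{t-1}$.

The cell $C=Z_t\setminus Z_{t-1}$ is irreducible and not dense in $\ocM_{0,n+1}$. It contains $D_S\setminus Z_{t-1}$, so its closure is $D_S$. For the same reason, every other $D_{S'}$ with $S'\in\cF_n$ lies in $Z_{t-1}$. Thus $C$ is dense in $D_S^\circ$ and has a non-constant unit. This is impossible for an affine space.
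\end{proof}

\begin{thebibliography}{CGK}

\bibitem[BB]{BB} A. Bia\l ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. {\bf 98} (1973), 480--497.

\bibitem[CGK]{CGK} L. Chen, A. Gibney and D. Krashen, \emph{Pointed trees of projective spaces}, J. Algebraic Geom. {\bf 18} (2009), 477--509.

\bibitem[CC]{CC} A. Connes and C. Consani, \emph{Schemes over $\FF_1$ and zeta functions}, Compos. Math. {\bf 146} (2010), 1383--1415.

\bibitem[DK]{DK} V. Dotsenko and A. Khoroshkin, \emph{Gr\"obner bases for operads}, Duke Math. J. {\bf 153} (2010), 363--396.

\bibitem[FM]{FM} W. Fulton and R. MacPherson, \emph{A compactification of configuration spaces}, Ann. of Math. {\bf 139} (1994), 183--225.

\bibitem[Ha]{Ha} B. Hassett, \emph{Moduli spaces of weighted pointed stable curves}, Adv. Math. {\bf 173} (2003), 316--352.

\bibitem[He]{He} J. Hennig, \emph{A cellular (co)homology computation for $\overline{M_{0,n}}$}, arXiv:2606.21272.

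\bibitem[KZ]{KZ} S. Kaliman and M. Zaidenberg, \emph{Affine modifications and affine hypersurfaces with a very transitive automorphism group}, Transform. Groups {\bf 4} (1999), 53--95.

\bibitem[Ka]{Ka} M. Kapranov, \emph{Chow quotients of Grassmannians I}, Adv. Soviet Math. {\bf 16} (1993), 29--110.

\bibitem[Ke]{Ke} S. Keel, \emph{Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. {\bf 330} (1992), 545--574.

\bibitem[LL]{LL} J. L\'opez Pe\~na and O. Lorscheid, \emph{Torified varieties and their geometries over $\FF_1$}, Math. Z. {\bf 267} (2011), 605--643.

\bibitem[Ma]{Ma} Yu. Manin, \emph{Cyclotomy and analytic geometry over $\FF_1$}, in: Quanta of Maths, Clay Math. Proc. {\bf 11} (2010), 385--408.

\bibitem[MM]{MM} Yu. Manin and M. Marcolli, \emph{Moduli operad over $\FF_1$}, in: Absolute Arithmetic and $\FF_1$-Geometry, Eur. Math. Soc., 2016.

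\bibitem[Qu]{Qu} D. Quillen, \emph{Projective modules over polynomial rings}, Invent. Math. {\bf 36} (1976), 167--171.

\bibitem[ST]{ST} D. Sleator and R. Tarjan, \emph{A data structure for dynamic trees}, J. Comput. System Sci. {\bf 26} (1983), 362--391.

\bibitem[Su]{Su} A. Suslin, \emph{Projective modules over polynomial rings are free}, Dokl. Akad. Nauk SSSR {\bf 229} (1976), 1063--1066.

\end{thebibliography}

\end{document}
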